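\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\dbarstar}{\bar\partial^{\star}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Regularity of the Bergman projection]{A short proof of the regularity of the Bergman projection on forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32W05}
\keywords{Bergman projection, global regularity}

\begin{abstract}
Herbig and McNeal proved that the Bergman projection on $(0,j-1)$-forms, $q\le j\le n$, is globally regular on a smoothly bounded domain in $\mathbb C^n$ if all sums of $q$ eigenvalues of the complex Hessian of some defining function are non-negative. We give a short proof, which uses neither weighted Sobolev estimates nor induction on the form level. It needs the hypothesis only on the boundary, and it gives the Sobolev estimates for the $\dbar$-Neumann operator as well.
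\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\subset\mathbb C^n$ be a smoothly bounded domain. The $\dbar$-closed forms make up a closed subspace of $L^2_{0,j}(\Omega)$, and the Bergman projection $B_j$ is the orthogonal projection onto this subspace. It is called globally regular if it preserves smoothness on $\Ob$. The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}\label{T:Main}
Let $\Omega\subset\subset\mathbb C^n$ be a smoothly bounded domain and let $1\le q\le n$. Assume that, for some smooth defining function, every sum of $q$ eigenvalues of the complex Hessian is non-negative at each point of $b\Omega$. Then $B_{j-1}$ is globally regular for $q\le j\le n$.
\end{theorem}

We show in fact that $B_{j-1}$ and the $\dbar$-Neumann operator $N_j$ are continuous on every Sobolev space $H^s$, $s\ge0$. The domain need not be pseudoconvex.

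With the hypothesis imposed on all of $\Ob$, this is the theorem of Herbig and McNeal \cite{HM}. With the hypothesis on $b\Omega$ only, it is due to Boas and Straube \cite{BS91} for $q=1$, and to Straube \cite{S08} for pseudoconvex $\Omega$. Related criteria are given in \cite{K99,H11,PZ,HL,LS,KR}; see \cite{S25} for a survey.

The proofs in \cite{BS91,HM,S08}, like the recent ones in \cite{LS,KR}, run by downward induction on the form level. In \cite{BS91,HM} the inductive step rests on Kohn's weighted Sobolev theory \cite{K73} and on the identities of \cite{BS90}. The proof in \cite{HM} also needs an energy identity with singular weights, a lemma of Diederich--Forn\ae ss type and a Hardy inequality. The proof in \cite{S08} uses subelliptic multipliers and elliptic regularization. We use none of these steps. What we quote is the basic $L^2$ theory of $\dbar$ and, on approximating subdomains, Kohn's smoothness theorem for the strictly positive case.

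Here is the idea. Write $f=Bf+v$ with $v=\dbarstar\varphi$ and $\dbar\varphi=0$. It is enough to estimate $T^kv$ and $T^k\varphi$, where $T$ is the usual derivative that is tangent to $b\Omega$ and transverse to the complex tangent space. We estimate the two together. A single inequality, Proposition \ref{P:Key}, which comes from one integration by parts, shows that
\[
(I-B)T^kv,\qquad (I-B)T^k\varphi,\qquad \dbarstar T^k\varphi-T^kv
\]
are all of lower order or controlled by $f$. Since $B\dbarstar=0$, the same is then true of $BT^kv$, hence of $T^kv$. The $L^2$ estimate for $\dbarstar$ passes this on to $T^k\varphi$. Thus the estimate closes without any regularity of the Bergman projection at the next form level, and the argument is the same for every $k$.

The simplification lies in this scheme and in the elementary form of Proposition \ref{P:Key}. The other ingredients have known sources, and we prove them in the form needed here. Lemma \ref{L:Tame} and the approximating subdomains go back to \cite{BS91}. The use of $\varphi$ and the correction term in \eqref{E:Sharp} follow \cite{HM}. Lemma \ref{L:Comm} is a version of the commutator formulas of Harrington and Liu \cite{HL} (see also \cite{LS}), and the form $\alpha$ in it is essentially D'Angelo's form. The Cauchy--Schwarz inequality for the Hessian is used in \cite{BS91,HM,S08}. The closest earlier argument is Straube's \cite{S08}. It identifies $\alpha\hook u$ as the quantity to control, and controls it through Kohn's observation \cite{K79} that the boundary term of the basic identity gains half a derivative. Compare also \cite[Section 4]{S08} for estimating tangential derivatives through the Hodge decomposition.

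Section \ref{S:Prelim} fixes notation and states the quoted results. Section \ref{S:Basic} contains Proposition \ref{P:Key} and two lemmas on $T$. The theorem is proved in Section \ref{S:Proof}.

\section{Preliminaries}\label{S:Prelim}

Let $\Omega=\{r<0\}$, where $r$ is smooth near $\Ob$ and $\nabla r\ne0$ on $b\Omega$. Write $\partial_l=\partial/\partial z_l$, $\dbar_l=\partial/\partial\bar z_l$, $r_l=\partial_lr$ and $r_{\bar l}=\dbar_lr$. Let $\Lambda^{0,p}(\Ob)$ be the space of $(0,p)$-forms smooth on $\Ob$; it is zero unless $0\le p\le n$. Vector fields have complex coefficients and act on forms coefficientwise. A field $Y$ is \emph{tangential} if $Yr=0$ on $b\Omega$. The pointwise and $L^2$ inner products are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$, the forms $d\bar z^J$ being orthonormal. The norms of $L^2(\Omega)$, $H^k(\Omega)$ and $L^2(b\Omega,d\sigma)$, with $d\sigma=dS/|\nabla r|$, are $\|\cdot\|$, $\|\cdot\|_k$ and $\|\cdot\|_{b}$. We usually drop the subscript from $B_j$.

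For a $(0,1)$-form $\beta$, let $\beta\hook{}$ be the pointwise adjoint of $\beta\wedge{}$. Put
\[
\iota_l=d\bar z_l\hook{},\qquad \iota=\dbar r\hook{}=\sum_l r_l\iota_l,\qquad
\vartheta=-\sum_l\iota_l\partial_l,\qquad D=\dbar+\vartheta .
\]
Forms of different degrees are orthogonal, so $\|Du\|^2=\|\dbar u\|^2+\|\vartheta u\|^2$. The smooth forms in $\Dom(\dbarstar)$ are
\[
\cD^{0,p}=\{u\in\Lambda^{0,p}(\Ob):\ \iota u=0\text{ on }b\Omega\},
\]
and $\dbarstar=\vartheta$ on them. The complex Hessian of $r$ acts on forms by
\[
Hu=\sum_l\dbar r_l\wedge\iota_lu .
\]
The operator $H$ is Hermitian, and $H(\beta\wedge w)=H\beta\wedge w+\beta\wedge Hw$. Its eigenvalues on $(0,p)$-forms are therefore the sums of $p$ eigenvalues of the Hessian.

\begin{definition}
The function $r$ satisfies $(H_q^b)$ if $H\ge0$ on $(0,q)$-forms at each point of $b\Omega$. It satisfies $(H^b_q)$ strictly if $H>0$ there.
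\end{definition}

Thus $(H^b_q)$ is the hypothesis of Theorem \ref{T:Main}. Both versions of the condition pass from $q$ to every $j$ with $q\le j\le n$.

Set $a_l=r_{\bar l}/(|\dbar r|^2+r^2)$ and
\[
Z=\sum_la_l\partial_l,\qquad \omega=\sum_la_l\,d\bar z_l,\qquad
\alpha=H\omega=\sum_m(Zr_{\bar m})\,d\bar z_m .
\]
These are smooth on $\Ob$, and $Zr=\iota\omega=1-r^2/(|\dbar r|^2+r^2)$. By the divergence theorem,
\begin{equation}\label{E:Green}
(Zw,u)=\int_{b\Omega}\langle w,u\rangle\,d\sigma-(w,\bar Zu)+O(\|w\|\,\|u\|).
\end{equation}
Taking $u=w$ gives the trace inequality
\begin{equation}\label{E:Trace}
\|w\|_b^2\lesssim\|w\|\,\|w\|_1 .
\end{equation}

Throughout, the constants in $\lesssim$ and $O(\cdot)$ depend only on $n$, on the Sobolev index, and on upper bounds on $\Ob$ for $|z|$, for $(|\dbar r|^2+r^2)^{-1}$ and for finitely many derivatives of $r$. For a form, $O(\cdot)$ refers to its $L^2$ norm.

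We quote two classical results. The first is the Morrey--Kohn--H\"ormander identity (\cite[Section 2.1]{Hor}, \cite[Section 4.3]{CS}): for $u\in\cD^{0,p}$ and $t\ge0$,
\begin{multline}\label{E:MKH}
\int_\Omega\Bigl(|\dbar u|^2+\bigl|\vartheta u+t\,\dbar|z|^2\hook u\bigr|^2\Bigr)e^{-t|z|^2}\\
=\int_\Omega\Bigl(\sum_l|\dbar_lu|^2+pt|u|^2\Bigr)e^{-t|z|^2}
+\int_{b\Omega}\langle Hu,u\rangle e^{-t|z|^2}d\sigma .
\end{multline}
Suppose $(H^b_q)$ holds. The choices $t=1/(4\sup_\Omega|z|^2)$ and $t=0$ give
\begin{equation}\label{E:Basic}
\|u\|^2+\sum_l\|\dbar_lu\|^2+\int_{b\Omega}\langle Hu,u\rangle\,d\sigma\lesssim\|Du\|^2,
\qquad u\in\cD^{0,j},\ j\ge q .
\end{equation}
Since $\cD^{0,j}$ is dense in $\Dom(\dbar)\cap\Dom(\dbarstar)$ in the graph norm (see the same references), $\Box=\dbar\dbarstar+\dbarstar\dbar$ has a bounded inverse $N_j$ on $L^2_{0,j}(\Omega)$ for $j\ge q$.

The second result is Kohn's theorem \cite[Chapters 2 and 3]{FK}: \emph{if $(H^b_q)$ holds strictly, then $N_j$ preserves $\Lambda^{0,j}(\Ob)$ for $j\ge q$.} (The hypothesis in \cite{FK} is the ``basic estimate'', which follows from \eqref{E:Basic} when $H>0$.) Only this qualitative statement is used.

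In the strict case, therefore, each $f\in\Lambda^{0,p}(\Ob)$ with $p\ge q-1$ has a decomposition
\begin{equation}\label{E:Hodge}
f=Bf+v,\qquad v=\vartheta\varphi,\qquad\varphi\in\cD^{0,p+1},\qquad\dbar\varphi=0 .
\end{equation}
Indeed, take $\varphi=N_{p+1}\dbar f$, or $\varphi=0$ if $p=n$. Then $\dbarstar\dbar\varphi=\dbar(f-\vartheta\varphi)$ lies in $\ker\dbar$ and is orthogonal to it, so it vanishes, and \eqref{E:Hodge} follows. By \eqref{E:Basic}, $\varphi$ is unique. As $v$ is orthogonal to the range of $\dbar$, we also have
\begin{equation}\label{E:v}
v\in\cD^{0,p},\qquad\vartheta v=0 .
\end{equation}

\section{Basic Estimates}\label{S:Basic}

We begin with the inequality on which the proof rests.

\begin{proposition}\label{P:Key}
Suppose $(H^b_q)$ holds and $j\ge q$. Then
\[
|(Zw,\alpha\hook u)|\lesssim\bigl(\|w\|\,\|w\|_1\bigr)^{1/2}\,\|Du\|
\]
for all $w\in\Lambda^{0,j-1}(\Ob)$ and $u\in\cD^{0,j}$.
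\end{proposition}

\begin{proof}
Taking adjoints in $\alpha\wedge w=H(\omega\wedge w)-\omega\wedge Hw$ gives
\[
\alpha\hook u=\omega\hook Hu-H(\omega\hook u).
\]
On $b\Omega$ we have $\omega\hook u=0$, and $H\ge0$ on $(0,j)$-forms. Hence $|\alpha\hook u|^2\lesssim|Hu|^2\lesssim\langle Hu,u\rangle$ there, and \eqref{E:Basic} yields
\[
\|\alpha\hook u\|_b+\|\bar Z(\alpha\hook u)\|+\|\alpha\hook u\|\lesssim\|Du\| .
\]
Now use \eqref{E:Green}, with $\alpha\hook u$ in place of $u$, and \eqref{E:Trace}.
\end{proof}

The rest of this section is valid on any smoothly bounded domain and at every form level. For a tangential field $Y$, put
\begin{equation}\label{E:Sharp}
Y^\sharp=Y+\omega\wedge[Y,\iota],\qquad\text{where }\ [Y,\iota]=\sum_m(Yr_m)\iota_m .
\end{equation}
This operator preserves $\cD^{0,p}$. Indeed, if $u\in\cD^{0,p}$, then $Y\iota u=0$ on $b\Omega$. So $Y^\sharp u=Yu-\omega\wedge\iota Yu$ there, and $\iota$ annihilates this form because $\iota\omega=1$ and $\iota^2=0$. Since $Y^\sharp$ has scalar principal part, its commutator with an operator of order $m$ has order at most $m$. The field $X=Z-\bar Z$ is tangential, and we define
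\[
T=X^\sharp .
\]

Error terms will be measured by
\[
[u]_k=\bigl(\|Du\|_{k-1}^2+\|u\|_{k-1}\|u\|_k\bigr)^{1/2},\qquad k\ge1 .
\]
Note that $\|u\|_{k-1}\le[u]_k$, and that $[Y^\sharp u]_{k-1}\lesssim[u]_k$ for $k\ge2$. For a first order operator $P=\sum_l(P_l\partial_l+P'_l\dbar_l)+P_0$ with smooth matrix coefficients, let
\[
s(P)=\sum_lr_lP_l\Big|_{b\Omega} .
\]
For example, $s(Z)=s(T)=1$, $s(\dbar)=0$ and $s(\vartheta)=-\iota$.

\begin{lemma}\label{L:Tame}
Let $u\in\cD^{0,p}$ and $k\ge1$.
\begin{itemize}
\item[(i)] If $s(P)=0$, then $\|PT^{k-1}u\|\lesssim[u]_k$. Here the constant also depends on the $C^1$ norms of the coefficients of $P$.
\item[(ii)] $\|u\|_k\lesssim\|T^ku\|+[u]_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $T^{k-1}u\in\cD^{0,p}$ and $[T^{k-1}u]_1\lesssim[u]_k$, we may take $k=1$. By \eqref{E:MKH} with $t=0$ and \eqref{E:Trace},
\[
\sum_l\|\dbar_lu\|^2\lesssim\|Du\|^2+\|u\|_b^2\lesssim[u]_1^2 .
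\]
Each entry of the matrix $\sum_lP_l\partial_l$ is a tangential field $L$ of type $(1,0)$. Two integrations by parts give $\|Lu\|^2=\|\bar Lu\|^2+O(\|u\|\,\|u\|_1)\lesssim[u]_1^2$.

(ii) For $k=1$, apply (i) to $\dbar_l$ and $\partial_l-r_lT$. Let $k\ge2$, and let $Y$ run through the tangential fields $\partial_l-r_lZ$, $\dbar_l-r_{\bar l}Z$ and $rZ$. Modulo combinations of these fields with smooth matrix coefficients, $D\equiv cZ$, where $c=(\dbar r\wedge{})-\iota$. Since $c^2=-|\dbar r|^2$, we get $cD\equiv-(|\dbar r|^2+r^2)Z$. Thus $Z$, and with it each $\partial_l$ and $\dbar_l$, is a combination of $D$ and the fields $Y$. Consequently
\[
\|u\|_k\lesssim\sum_Y\|Y^\sharp u\|_{k-1}+[u]_k .
\]
Use in turn the case $k-1$, a commutation, and the case $1$:
\[
\|Y^\sharp u\|_{k-1}\lesssim\|T^{k-1}Y^\sharp u\|+[u]_k
\lesssim\|T^{k-1}u\|_1+[u]_k\lesssim\|T^ku\|+[u]_k .\qedhere
\]
\end{proof}

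\begin{lemma}\label{L:Comm}
For $u\in\cD^{0,p}$ and $k\ge1$,
\begin{align*}
[\dbar,T^k]u&=-k\,\alpha\wedge ZT^{k-1}u+O([u]_k),\\
[\vartheta,T^k]u&=k\,\alpha\hook T^ku+O([u]_k).
\end{align*}
\end{lemma}

\begin{proof}
If $P$ has order one, then $[P,T^k]-k[P,T]T^{k-1}$ has order at most $k-1$. By Lemma \ref{L:Tame}(i), it therefore suffices to check that
\[
s([\dbar,T])=-\alpha\wedge{},\qquad s([\vartheta,T])=\alpha\hook{} .
\]
Let $\partial$ be one of $\partial_m$, $\dbar_m$. The gradient of $\sum_lr_la_l=Zr$ vanishes on $b\Omega$, so $s([\partial,X])=\sum_lr_l\,\partial a_l=-Z(\partial r)$. Hence
\[
s([\dbar,X])=-\alpha\wedge{},\qquad s([\vartheta,X])=\sum_m(Zr_m)\iota_m .
\]
Next let $A=T-X=\omega\wedge[X,\iota]$. Then $s([\dbar,A])=0$. Since $\iota$ anticommutes with $[X,\iota]$ and $\iota\omega=1$ on $b\Omega$,
\[
s([\vartheta,A])=A\iota-\iota A=-[X,\iota]=-\sum_m(Xr_m)\iota_m .
\]
Adding these, and using $\sum_m(\bar Zr_m)\iota_m=\alpha\hook{}$, finishes the proof.
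\end{proof}

\section{The Proof}\label{S:Proof}

By the Sobolev embedding theorem, Theorem \ref{T:Main} is a consequence of the following statement.

\begin{theorem}\label{T:Sobolev}
Suppose $\Omega$ has a defining function satisfying $(H^b_q)$. Then, for $q\le j\le n$ and $s\ge0$, the operator $B_{j-1}$ is continuous on $H^s_{0,j-1}(\Omega)$ and the operator $N_j$ is continuous on $H^s_{0,j}(\Omega)$.
\end{theorem}

\begin{proof}
In parts I and II we assume that $(H^b_q)$ holds strictly. Let $f\in\Lambda^{0,p}(\Ob)$ with $p\ge q-1$, and let $v$ and $\varphi$ be as in \eqref{E:Hodge}. We prove by induction on $k$ that
\begin{equation}\label{E:Apriori}
\|v\|_k+\|\varphi\|_k\lesssim F_k:=\min\bigl(\|f\|_k,\|\dbar f\|_k\bigr).
\end{equation}
The bound by $\|\dbar f\|_k$ is needed only for $N_j$. Strictness serves only to provide \eqref{E:Hodge}, and it does not enter the constants.

\medskip
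\noindent{\bf I. Reduction to tangential derivatives.}
\medskip

By \eqref{E:Basic}, $\|\varphi\|\lesssim\|D\varphi\|=\|v\|\le\|f\|$. Also $\|v\|^2=(\dbar f,\varphi)\lesssim\|\dbar f\|\,\|v\|$. This proves \eqref{E:Apriori} for $k=0$. Let $k\ge1$, assume \eqref{E:Apriori} for $k-1$, and put
\[
M=\|v\|_k+\|\varphi\|_k+F_k,\qquad E=(MF_k)^{1/2},
\]
so that $F_k\le E\le M<\infty$. Since $Dv=\dbar f$ and $D\varphi=v$, the induction hypothesis gives
\begin{equation}\label{E:Errors}
[v]_k+[\varphi]_k\lesssim E .
\end{equation}
It suffices to show that
\begin{equation}\label{E:Goal}
\|T^kv\|+\|T^k\varphi\|\lesssim(EM)^{1/2}.
\end{equation}
Indeed, Lemma \ref{L:Tame}(ii) then yields $M\lesssim(EM)^{1/2}=M^{3/4}F_k^{1/4}$, that is, $M\lesssim F_k$.

\medskip
\noindent{\bf II. The a priori estimate.}
\medskip

We first show that
\begin{equation}\label{E:One}
\|(I-B)T^kw\|\lesssim E\qquad\text{for }w=v\text{ and for }w=\varphi .
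\end{equation}
By \eqref{E:Hodge}, $(I-B)T^kw=\vartheta u$, where $u\in\cD^{0,j}$ for some $j\ge q$ and $\dbar u=0$. Thus $\|u\|\lesssim\|Du\|=\|\vartheta u\|$. By Lemma \ref{L:Comm} and \eqref{E:Errors},
\[
\|\vartheta u\|^2=(\dbar T^kw,u)
=(T^k\dbar w,u)-k(ZT^{k-1}w,\alpha\hook u)+O(E\|u\|).
\]
Proposition \ref{P:Key} shows that the second term on the right is $O(E\|\vartheta u\|)$. The first term vanishes if $w=\varphi$. If $w=v$, it equals
\[
(T^k\dbar f,u)=(T^kf,\vartheta u)+([T^k,\dbar]f,u).
\]
The left side is $O(\|\dbar f\|_k\|\vartheta u\|)$ and the right side is $O(\|f\|_k\|\vartheta u\|)$, so this term is $O(F_k\|\vartheta u\|)$. This proves \eqref{E:One}.

Next we show that
\begin{equation}\label{E:Two}
\|\vartheta T^k\varphi-T^kv\|\lesssim(EM)^{1/2}.
\end{equation}
Let $g=\alpha\hook T^k\varphi$. By Lemma \ref{L:Comm}, $\vartheta T^k\varphi-T^kv=kg+O(E)$. By Lemma \ref{L:Tame}(i), $g=Z(\alpha\hook T^{k-1}\varphi)+O(E)$. So Proposition \ref{P:Key}, with $u=T^k\varphi$, gives
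\[
\|g\|^2=\bigl(Z(\alpha\hook T^{k-1}\varphi),\,\alpha\hook T^k\varphi\bigr)+O(E\|g\|)
\lesssim E\bigl(\|DT^k\varphi\|+\|g\|\bigr).
\]
Both norms on the right are $O(\|v\|_k+\|\varphi\|_k)$. Hence $\|g\|^2\lesssim EM$, which proves \eqref{E:Two}.

Now $B\vartheta T^k\varphi=0$, because $T^k\varphi\in\Dom(\dbarstar)$. Therefore
\[
T^kv=(I-B)T^kv+B(T^kv-\vartheta T^k\varphi)=O\bigl((EM)^{1/2}\bigr).
\]
Finally, by \eqref{E:v} applied to the decomposition of $T^k\varphi$, the form $BT^k\varphi$ lies in $\cD^{0,p+1}$ and $DBT^k\varphi=\vartheta T^k\varphi$. So \eqref{E:Basic}, \eqref{E:One} and \eqref{E:Two} give
\[
\|T^k\varphi\|\lesssim\|\vartheta T^k\varphi\|+E\lesssim\|T^kv\|+(EM)^{1/2}\lesssim(EM)^{1/2}.
\]
This proves \eqref{E:Goal}, and hence \eqref{E:Apriori}.

\medskip
\noindent{\bf III. Removing the strictness assumption.}
\medskip

Assume only $(H^b_q)$. The least eigenvalue of $H$ on $(0,q)$-forms is Lipschitz on $\Ob$ and non-negative on $b\Omega$. It is therefore at least $Kr$ on $\Ob$, for some $K>0$. For small $\delta>0$ put
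\[
r_\delta=r+\delta e^{2K|z|^2},\qquad\Omega_\delta=\{z\in\Omega:\ r_\delta(z)<0\}.
\]
The complex Hessian of $\delta e^{2K|z|^2}$ is at least $2K\delta e^{2K|z|^2}$, which equals $2K|r|$ on $b\Omega_\delta$. So each sum of $q$ eigenvalues of the Hessian of $r_\delta$ is at least $(2q-1)K|r|>0$ there, and $r_\delta$ satisfies $(H^b_q)$ strictly. Since $r_\delta\to r$ in $C^\infty(\Ob)$, the domains $\Omega_\delta$ are smoothly bounded and increase to $\Omega$, and \eqref{E:Apriori} holds on them with constants independent of $\delta$.

Let $f\in\Lambda^{0,j-1}(\Ob)$ with $j\ge q$, and let $h_\delta$ be its Bergman projection on $\Omega_\delta$. By \eqref{E:Apriori}, $\|h_\delta\|_{k,\Omega_\delta}\lesssim\|f\|_k$ for every $k$. Extend $h_\delta$ and each of its derivatives by zero to $\Omega$. Along some sequence $\delta\to0$, the $h_\delta$ converge weakly in $L^2(\Omega)$ to a form $h$. The extended derivatives are bounded in $L^2(\Omega)$ and converge to the derivatives of $h$ as distributions on $\Omega$, hence weakly in $L^2(\Omega)$. Thus $\|h\|_k\lesssim\|f\|_k$ and $\dbar h=0$. For every $\dbar$-closed $w\in L^2_{0,j-1}(\Omega)$,
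\[
(f-h,w)=\lim\,(f-h_\delta,w)_{\Omega_\delta}=0 .
\]
So $h=B_{j-1}f$. Density of $\Lambda^{0,j-1}(\Ob)$ in $H^k_{0,j-1}(\Omega)$ and interpolation now give the assertion for $B_{j-1}$. In particular, Theorem \ref{T:Main} is proved.

\medskip
\noindent{\bf IV. The $\dbar$-Neumann operator.}
\medskip

Let $g\in\Lambda^{0,j}(\Ob)$ with $j\ge q$. Consider first the strict case, and let $u=N_jg$. We apply \eqref{E:Apriori} three times. For $f=\vartheta u$ we have $\varphi=Bu$. For $f=u$ we have $v=u-Bu$. For $f=g$ we have $v=g-\dbar\vartheta u$ and $\varphi=\dbar u$. Hence
\[
\|u\|_k\le\|Bu\|_k+\|u-Bu\|_k\lesssim\|\dbar\vartheta u\|_k+\|\dbar u\|_k\lesssim\|g\|_k .
\]

In general, let $u_\delta$ solve the $\dbar$-Neumann problem for $g$ on $\Omega_\delta$. As in part III, a sequence of the $u_\delta$ converges weakly, with all derivatives, to a form $u$ such that $\|u\|_k\lesssim\|g\|_k$ for all $k$ and $(\dbar\vartheta+\vartheta\dbar)u=g$. For $w\in\Dom(\dbar)$ on $\Omega$, the identity $(\dbar w,u_\delta)_{\Omega_\delta}=(w,\vartheta u_\delta)_{\Omega_\delta}$ passes to the limit, so $u\in\Dom(\dbarstar)$. In the same way $\dbar u\in\Dom(\dbarstar)$. Hence $u=N_jg$, and density and interpolation finish the proof.
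\end{proof}

\begin{thebibliography}{99}

\bibitem{BS90} H.~P. Boas and E.~J. Straube, \emph{Equivalence of regularity for the Bergman projection and the $\dbar$-Neumann operator}, Manuscripta Math. \textbf{67} (1990), 25--33.

\bibitem{BS91} H.~P. Boas and E.~J. Straube, \emph{Sobolev estimates for the $\dbar$-Neumann operator on domains in $\mathbb C^n$ admitting a defining function that is plurisubharmonic on the boundary}, Math. Z. \textbf{206} (1991), 81--88.

\bibitem{CS} S.-C. Chen and M.-C. Shaw, \emph{Partial Differential Equations in Several Complex Variables}, AMS/IP Stud. Adv. Math. 19, Amer. Math. Soc., 2001.

\bibitem{FK} G.~B. Folland and J.~J. Kohn, \emph{The Neumann Problem for the Cauchy--Riemann Complex}, Ann. of Math. Stud. 75, Princeton Univ. Press, 1972.

\bibitem{H11} P.~S. Harrington, \emph{Global regularity for the $\dbar$-Neumann operator and bounded plurisubharmonic exhaustion functions}, Adv. Math. \textbf{228} (2011), 2522--2551.

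\bibitem{HL} P.~S. Harrington and B. Liu, \emph{The $\dbar$-Neumann operator with the Sobolev norm of integer orders}, Comm. Partial Differential Equations \textbf{45} (2020), 1435--1450.

\bibitem{HM} A.-K. Herbig and J.~D. McNeal, \emph{Regularity of the Bergman projection on forms and plurisubharmonicity conditions}, Math. Ann. \textbf{336} (2006), 335--359; arXiv:math/0511018.

\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{KR} T.~V. Khanh and A. Raich, \emph{Global regularity for the $\dbar$-Neumann problem on pseudoconvex manifolds}, arXiv:2408.04512.

\bibitem{K73} J.~J. Kohn, \emph{Global regularity for $\dbar$ on weakly pseudo-convex manifolds}, Trans. Amer. Math. Soc. \textbf{181} (1973), 273--292.

\bibitem{K79} J.~J. Kohn, \emph{Subellipticity of the $\dbar$-Neumann problem on pseudo-convex domains: sufficient conditions}, Acta Math. \textbf{142} (1979), 79--122.

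\bibitem{K99} J.~J. Kohn, \emph{Quantitative estimates for global regularity}, in: Analysis and Geometry in Several Complex Variables (Katata, 1997), Birkh\"auser, 1999, 97--128.

\bibitem{LS} B. Liu and E.~J. Straube, \emph{Diederich--Forn\ae ss index and global regularity in the $\dbar$-Neumann problem: domains with comparable Levi eigenvalues}, arXiv:2207.14197.

\bibitem{PZ} S. Pinton and G. Zampieri, \emph{The Diederich--Fornaess index and the global regularity of the $\dbar$-Neumann problem}, Math. Z. \textbf{276} (2014), 93--113; arXiv:1108.3598.

\bibitem{S08} E.~J. Straube, \emph{A sufficient condition for global regularity of the $\dbar$-Neumann operator}, Adv. Math. \textbf{217} (2008), 1072--1095; arXiv:math/0510354.

\bibitem{S25} E.~J. Straube, \emph{Regularity in the $\dbar$-Neumann problem, D'Angelo forms, and Diederich--Forn\ae ss index}, arXiv:2504.03562.

\end{thebibliography}

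\end{document}
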